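# All Solutions of a Pair of Equations Related to the Thermodynamic Bethe Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tracy and Widom showed that at small coupling the resolvent of the operator with kernel
$$\frac{e^{-(u(\theta)+u(\theta'))}}{\cosh\frac{\theta-\theta'}{2}}$$
furnishes one solution of a pair of nonlinear integral equations. Assuming only that $e^{-2u}$ is locally integrable, we give a necessary and sufficient condition for solvability and a formula for every real solution. A solution, when it exists, is unique exactly when the operator is of trace class. For $u$ bounded below we extend the correspondence to every positive coupling at which the resolvent exists, by means of source terms whose number counts the eigenvalues.

## I. Introduction

The thermodynamic Bethe Ansatz (TBA), which goes back to Yang and Yang [20], reduces the thermodynamics of an integrable model to nonlinear integral equations. These can rarely be solved. An exception emerged from the work of Cecotti, Fendley, Intriligator and Vafa [3] and of Fendley and Saleur [7] on $N=2$ supersymmetric theories. In the general form given by Zamolodchikov [21] it is the pair
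$$\varepsilon(\theta)=2u(\theta)-\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\log(1+\eta^2(\theta'))}{\cosh(\theta-\theta')}\,d\theta',\tag{1.1}$$
$$\eta(\theta)=2\lambda\int_{-\infty}^{\infty}\frac{e^{-\varepsilon(\theta')}}{\cosh(\theta-\theta')}\,d\theta'.\tag{1.2}$$
Let $K$ be the operator on $L_2(\mathbf R)$ with the kernel displayed in the abstract. With the normalization of [21], put
$$R_+(\theta)=\sum_{n\ge0}\lambda^{2n}K^{2n+1}(\theta,\theta),\qquad R_-(\theta)=\sum_{n\ge0}\lambda^{2n+1}K^{2n+2}(\theta,\theta).\tag{1.3}$$
Zamolodchikov conjectured that $e^{-\varepsilon}=R_+$ gives a solution, and that for this solution
$$R_-=R_+A,\qquad A(\theta):=\frac1\pi\int_{-\infty}^{\infty}\frac{\arctan\eta(\theta')}{\cosh^2(\theta-\theta')}\,d\theta'.\tag{1.4}$$
Tracy and Widom [19] proved both statements for continuous $u$ bounded below and $0<\lambda<e^{2\inf u}/2\pi$.

Their theorem has since been applied to the ABJM Fermi gas (see for example [10]). Fendley [6] expressed the bounded solution for $2u=e^\theta$, $\lambda=1/4\pi$ in Airy functions. Okuyama and Zakany [14] derived, without complete proofs, analogues for kernels with an imaginary shift. Fioravanti and Rossi [8] recovered the identities for special $u$ from Lax equations. For TBA systems of the standard form, which (1.1)–(1.2) is not, Hilfiker and Runkel [11] proved existence and uniqueness in a class of bounded functions.

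As far as we know, three questions have remained open. When is the system solvable? What are its other solutions? What replaces it at large $\lambda$? We answer them here.

Throughout, $\lambda>0$ and $u$ is a real measurable function with $e^{-2u}$ locally integrable, so that $\|K\|$ may be infinite. A *solution* is a pair of real measurable functions for which the integrals converge and the equations hold for all $\theta$. No growth condition is imposed.

**Theorem 1.** *The system (1.1)–(1.2) has a solution if and only if the series for $R_+$ converges at some point. In that case both series (1.3) converge everywhere, $e^{-\varepsilon}=R_+$ gives a solution, and (1.4) holds for it. In particular there is a solution if $\lambda\|K\|<1$ and there is none if $\lambda\|K\|>1$.*

**Theorem 2.** *Suppose the system is solvable, and put*
$$h(\theta)=\exp\int_0^\theta\Big(1-\frac{R_-(\theta')}{R_+(\theta')}\Big)d\theta'.$$
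*Its solutions are precisely*
$$e^{-\varepsilon}=R_+\,\frac{(1+\alpha h)(1+\beta/h)}{1-\alpha\beta},\qquad \alpha,\beta\ge0,\quad\alpha\beta<1,\tag{1.5}$$
*subject to $\alpha=0$ if $\int_0^\infty e^{-2u}<\infty$ and to $\beta=0$ if $\int_{-\infty}^0e^{-2u}<\infty$. Different pairs $(\alpha,\beta)$ give different solutions. Thus $R_+$ is the smallest value of $e^{-\varepsilon}$, and the solution is unique if and only if $e^{-2u}\in L_1$, that is, if and only if $K$ is of trace class.*

So a solution for the Painlevé III potential $2u=t\cosh\theta$ is unique, whereas Fendley's solution is the end point of a one-parameter family. For $u=0$ and $2\pi\lambda=\sin\gamma$ with $0<\gamma<\pi/2$, the general solution is
$$e^{-\varepsilon(\theta)}=\frac{(1+\alpha e^{\kappa\theta})(1+\beta e^{-\kappa\theta})}{(1-\alpha\beta)\cos\gamma},\qquad\kappa=1-\frac{2\gamma}\pi .$$

Beyond $\lambda\|K\|=1$ the equations have to change. Write $\rho$ in place of $e^{2u-\varepsilon}$, introduce distinct real *sources* $\theta_j$, and consider
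$$\rho(\theta)=\pm\prod_j\tanh\frac{\theta-\theta_j}2\;\exp\Big\{\frac1{2\pi}\int_{-\infty}^{\infty}\frac{\log(1+\eta^2(\theta'))}{\cosh(\theta-\theta')}\,d\theta'\Big\},\tag{1.6}$$
$$\eta(\theta)=2\lambda\int_{-\infty}^{\infty}\frac{e^{-2u(\theta')}\rho(\theta')}{\cosh(\theta-\theta')}\,d\theta',\tag{1.7}$$
$$2\lambda\int_{-\infty}^{\infty}\frac{e^{-2u(\theta')}\rho(\theta')}{\sinh(\theta'-\theta_j)}\,d\theta'\in\{1,-1\}\quad\text{for each }j.\tag{1.8}$$
If there are infinitely many sources we require $\sum e^{-|\theta_j|}<\infty$ and reverse the sign of the factors with $\theta_j>0$. Condition (1.8) says that $1+\eta^2$ vanishes at $\theta_j\pm i\pi/2$. Sources of this kind are familiar from excited state TBA equations [2, 5].

When $K$ is bounded and $1/\lambda$ is not in its spectrum, $R_+$ and $R_-$ will mean the diagonals of the kernels of $K(I-\lambda^2K^2)^{-1}$ and $\lambda K^2(I-\lambda^2K^2)^{-1}$.

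**Theorem 3.** *Let $u$ be bounded below.*

*(a) Suppose $1/\lambda$ is not in the spectrum of $K$, and let $N\le\infty$ be the dimension of the spectral subspace of $K$ for $(1/\lambda,\infty)$. Then $\rho=e^{2u}R_+$ is a bounded solution of (1.6)–(1.8) with exactly $2N$ sources. Away from the sources,*
$$R_+(\theta)-R_-(\theta)=|R_+(\theta)|\Big(1+\int_{R_+(\theta)R_+(\theta')<0}\frac{d\theta'}{\sinh^2(\theta-\theta')}\Big)-R_+(\theta)A(\theta).\tag{1.9}$$

*(b) Conversely, let $\rho$ be a bounded real solution of (1.6)–(1.8) with finitely many sources. If their number is even, then $1/\lambda$ is not in the spectrum of $K$ and $\rho=\pm e^{2u}R_+$. If it is odd, then $1/\lambda$ is an eigenvalue of $K$.*

For example, let $K$ be compact with eigenvalues $1/\lambda_1\ge1/\lambda_2\ge\cdots$, and put $\lambda_0=0$. Then the system with $2N$ sources has a bounded solution exactly when $\lambda_N<\lambda<\lambda_{N+1}$, so the nonlinear equations determine the spectrum. Formula (1.9) reduces to (1.4) when $N=0$. Multiplied by $\lambda$, it gives the density of the associated Fermi gas at fugacity $\lambda$. We do not study the existence of solutions with an odd number of sources.

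The main step is a converse to the argument of [19]. We show that for any solution $1+i\eta$ is the restriction of a Pick function to the imaginary axis, and that its two Wiener–Hopf factors solve a *linear* integral equation. This is the Proposition that ends Section II. Lemma 1 builds resolvent kernels from such factors, Lemmas 2–4 are technical, and Lemma 5 supplies a Wronskian. The theorems are proved in Section III.

Several ingredients have antecedents. The formulas for the resolvent, the Wronskian identity and the product formula for $\eta\pm i$ appear in [19] for special rapidly growing $u$; our $f$ and $g$ then correspond to the functions $(Q\mp P)/E$ of that paper. The factorization of Pick functions is due to Rogers [17]; see also [13]. The operator $K$ is equivalent to a positive Hankel operator, and Pushnitski [16] has developed the analogy between such operators and Schrödinger operators, including a bound of two on the dimension of eigenspaces. Our linear lemmas belong to that circle of ideas. In this analogy (1.5) is the counterpart of Pinney's superposition formula [15]. Finally, homogeneous relations resembling (1.6)–(1.7) occur for extremal functions in approximation theory [1, 9].

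## II. Preliminaries

Put $x=e^\theta$. We use the same letter for a function of $\theta$ and for the corresponding function of $x$. Let $D=\mathbf C\setminus(-\infty,0]$ and
$$d\mu(y)=2\lambda e^{-2u(\log y)}\,dy,\qquad Tv(z)=\int\frac{v(y)}{y+z}\,d\mu(y).$$
Integrals against $\mu$ are over $(0,\infty)$. The unitary map $v\mapsto\sqrt{2\lambda}\,e^{\theta/2-u(\theta)}v(e^\theta)$ from $L_2(\mu)$ onto $L_2(\mathbf R)$ carries $T$ to $\lambda K$. Define $T_1(z,w)=k_w(z)=1/(z+w)$ and $T_{n+1}(\cdot,w)=TT_n(\cdot,w)$. Then
$$e^{2u}R_+=2x\sum_{n\ \rm odd}T_n(x,x),\qquad e^{2u}R_-=2x\sum_{n\ \rm even}T_n(x,x).\tag{2.1}$$

For real $\rho$ with $\int|\rho|(1+y^2)^{-1}d\mu<\infty$ and nonreal $z$, set
$$B(z)=1+\int\frac{2z\,\rho(y)}{y^2-z^2}\,d\mu(y).\tag{2.2}$$
Note that $B(z)+B(-z)=2$. Equation (1.2), or (1.7), says that $B(\pm ix)=1\pm i\eta(x)$. With $\rho=e^{2u-\varepsilon}$, equation (1.1) becomes
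$$\log\rho(x)=\frac1\pi\int_{-\infty}^\infty\frac{x}{x^2+s^2}\,\log|B(is)|\,ds.\tag{2.3}$$
The system (2.2)–(2.3) makes sense for any positive measure $\mu$ that is finite on compact subsets of $(0,\infty)$. Lemmas 1 and 5 and the Proposition hold in that generality.

Let $\sigma$ be a measure on $(0,\infty)$. We say that a function $\chi$ has *jump* $\sigma$ if, for each compact interval $J\subset(0,\infty)$, the difference $\chi(z)-\int_J(y+z)^{-1}d\sigma(y)$ continues analytically across the interior of $-J$. This is a local property, and $\sigma$ is unique by Stieltjes inversion. If $\varphi$ is analytic near the negative axis, then $\varphi\chi$ has jump $\varphi(-y)\,d\sigma(y)$, because $(\varphi(z)-\varphi(-y))/(y+z)$ is analytic there.

Call $(f,g)$ a *Wronskian pair* if $f$ and $g$ are analytic in $D$ and satisfy
$$\frac{f(z)-f(w)}{z-w}=\int\frac{f(y)\,d\mu(y)}{(y+z)(y+w)},\qquad\frac{g(z)-g(w)}{z-w}=-\int\frac{g(y)\,d\mu(y)}{(y+z)(y+w)},\tag{2.4}$$
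with absolutely convergent integrals, and
$$f(z)g(-z)+f(-z)g(z)=2\qquad(z\notin\mathbf R).\tag{2.5}$$
To any two functions $f,g$ analytic in the right half-plane we associate the kernels
$$\hat G(z,w)=\frac{zf(z)g(w)-wg(z)f(w)}{z^2-w^2},\qquad\hat\Gamma(z,w)=\frac{zg(z)f(w)-wf(z)g(w)}{z^2-w^2}.\tag{2.6}$$
These are analytic for $\Re z,\Re w>0$. With $h=zg/f$ we have
$$\hat G=g(z)g(w)\frac{z^2/h(z)-w^2/h(w)}{z^2-w^2},\qquad\hat\Gamma=f(z)f(w)\frac{h(z)-h(w)}{z^2-w^2},\tag{2.7}$$
$$z\hat G+w\hat\Gamma=f(z)g(w),\qquad2x\hat\Gamma(x,x)=fg+x(fg'-f'g)=fg\,\frac{xh'}h.\tag{2.8}$$

**Lemma 1.** *For a Wronskian pair and $w>0$, we have on the positive axis*
$$\hat G(\cdot,w)=k_w+T\hat G(\cdot,w),\qquad\hat\Gamma(\cdot,w)=k_w-T\hat\Gamma(\cdot,w).$$

**Proof.** First take $w$ nonreal with $\Re w>0$, and let $\Phi(z)$ be the numerator of $\hat G$. Then $\Phi(w)=0$, and $\Phi(-w)=-2w$ by (2.5). So the second divided difference of $\Phi$ at the points $z,w,-w$ equals $\hat G(z,w)-1/(z+w)$.

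By (2.4), the second divided differences of $zf(z)$ and $g(z)$ at these points are
$$\int\frac{yf(y)\,d\mu(y)}{(y+z)(y^2-w^2)}\qquad\text{and}\qquad\int\frac{g(y)\,d\mu(y)}{(y+z)(y^2-w^2)}.$$
Hence that of $\Phi$ also equals $T\hat G(\cdot,w)(z)$.

Now let $w$ tend to a positive number. The function $\hat G(y,w)$ stays bounded for $y$ near that number and is $O((|f(y)|+|g(y)|)/(1+y))$ elsewhere, so dominated convergence gives the first identity. Interchanging $f$ and $g$ and changing the sign of $\mu$ gives the second. ∎

The next three lemmas are proved in the Appendix.

**Lemma 2.** *(i) If $\ell$ is analytic in $D$ with bounded imaginary part, then in the right half-plane $\Re\ell$ is the Poisson integral of its values on the imaginary axis.*

*(ii) Let $\ell(\theta)$ be analytic in $0<\Im\theta<\pi/2$ with bounded imaginary part, whose boundary values on the lower and upper edges are $A_0$ and $A_1$. At a real point near which $A_0$ vanishes,*
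$$\frac{d\ell}{d\theta}=\frac1\pi\int_{-\infty}^\infty\Big(\frac{A_0(\theta')}{\sinh^2(\theta-\theta')}+\frac{A_1(\theta')}{\cosh^2(\theta-\theta')}\Big)d\theta'.$$

**Lemma 3.** *Let $\chi$ be analytic in $D$ with jump $\psi(y)\,dy$, where $|\psi(y)|\le Cy^{-1/2}$. Suppose the mean of $|\chi|$ over $|z|=r$ is $O(r^{-1/2})$ as $r\to0$ and as $r\to\infty$. Then $\chi(z)=\int_0^\infty\psi(y)(y+z)^{-1}dy$.*

**Lemma 4.** *Let $u$ be bounded below, let $\rho$ be real and bounded, and define $B$ by (2.2). There exist $\delta\in(0,\frac12)$ and zero-free functions $F_1,F_2$, analytic in $\Re z>0$, continuous up to the boundary except at $0$, and positive on the positive axis, such that*
$$F_1(is)F_2(-is)=B(is),\qquad1\le|F_1F_2|\le C,\qquad\Big|\frac{F_j(z)}{F_j(w)}\Big|\le C\max\Big(\Big|\frac zw\Big|,\Big|\frac wz\Big|\Big)^{\delta}.$$
*Moreover $\log(F_1F_2)(x)$ equals the right side of (2.3).*

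We shall use the following classical facts [4, 18]. A *Pick function* is analytic with nonnegative imaginary part in the upper half-plane, and is extended to the lower half-plane by reflection. It has a unique representation
$$F(z)=c_0+c_1z+\int_{\mathbf R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\tau(t),$$
where $c_0$ is real, $\tau\ge0$, $\int(1+t^2)^{-1}d\tau<\infty$, $c_1=\lim_{s\to\infty}F(is)/is$ and $\tau(\{0\})=-\lim_{s\to0}isF(is)$. If $F\not\equiv0$, then $\log F$ has such a representation with $c_1=0$ and $d\tau=\xi(t)\,dt$, $0\le\xi\le1$.

A *Stieltjes function* is a function analytic in $D$, nonnegative on the positive axis, whose negative is a Pick function. These are exactly the functions
$$p(z)=a+\frac bz+\int_{(0,\infty)}\frac{d\sigma(y)}{y+z},\qquad a,b,\sigma\ge0,$$
with convergent integral. Here $a=a(p)$ is the limit of $p$ at $\infty$ and $b=b(p)$ is the limit of $zp$ at $0$, both taken in $\Re z\ge0$. On the positive axis $p$ is nonincreasing and $xp$ is nondecreasing. If $p\not\equiv0$, then $-\arg z\le\arg p(z)\le0$ in the upper half-plane.

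Let $\mathcal C$ be the set of nonzero Stieltjes functions with $d\sigma=p\,d\mu$. These are the positive solutions of
$$p=a+b/z+Tp,\qquad a,b\ge0.$$

**Lemma 5.** *For $p,q\in\mathcal C$ there is a real number $W(p,q)$ such that*
$$zq(z)p(-z)=W(p,q)+a(p)a(q)\,z-\frac{b(p)b(q)}z+\int\frac{2z\,yp(y)q(y)}{y^2-z^2}\,d\mu(y).\tag{2.9}$$
*The function $W$ extends to an antisymmetric bilinear form on the real span of $\mathcal C$, and*
$$W(p,q)\,v=W(v,q)\,p+W(p,v)\,q\qquad(p,q,v\in\mathcal C).\tag{2.10}$$

**Proof.** In the upper half-plane $0\le\arg zq(z)\le\arg z$ and $0\le\arg p(-z)\le\pi-\arg z$. So $F(z)=zq(z)p(-z)$ is a Pick function. Both $F(-z)$ and $-F(z)$ have jump $ypq\,d\mu$. Therefore the measure of $F$ is even and equals $ypq\,d\mu$ on the positive axis. Its mass at $0$ is $b(p)b(q)$, and $c_1=a(p)a(q)$. This proves (2.9).

Taking even parts in (2.9) gives
$$2W(p,q)=z\,[\,q(z)p(-z)-p(z)q(-z)\,],$$
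which is bilinear and antisymmetric. To obtain (2.10), expand the vanishing determinant with rows $(p,q,v)(z)$, $(p,q,v)(z)$ and $(p,q,v)(-z)$. ∎

Call $(p,q)$ *admissible* if $p,q\in\mathcal C$, $W(p,q)=1$ and $b(p)=a(q)=0$. In that case $(f,g)=(zq,p)$ is a Wronskian pair, and $h=p/q$.

**Proposition.** *A function $\rho$ solves (2.2)–(2.3) if and only if $\rho=xpq$ for an admissible pair. For any such pair,*
$$B(z)=zq(z)p(-z),\qquad\frac{xh'}h=1-A\in(0,1].\tag{2.11}$$

**Proof.** Let $p,q$ be any nonzero Stieltjes functions. Since $|p(is)|=|p(-is)|$, Lemma 2(i) applied to $\log(zpq)$ gives
$$\log\big(xp(x)q(x)\big)=\frac1\pi\int_{-\infty}^\infty\frac x{x^2+s^2}\log|is\,q(is)p(-is)|\,ds.\tag{2.12}$$
If moreover $B(z)=zq(z)p(-z)$, then $\arg h(is)=\pi/2-\arctan\eta(s)$ for $s>0$. By Lemma 2(ii), the first formula of (2.11) therefore implies the second.

If $(p,q)$ is admissible and $\rho=xpq$, then (2.9) is the first formula of (2.11), and (2.12) becomes (2.3).

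Conversely, let $\rho$ be a solution. It is positive, so $B$ is a Pick function. Split the representation of $\log B$ at $t=0$ by defining
$$\log p(z)=\int_0^\infty\Big(\frac1{t+z}-\frac t{1+t^2}\Big)\xi(t)\,dt,\qquad\log zq(z)=c_0+\int_{-\infty}^0\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt.$$
Then $B(z)=zq(z)p(-z)$. Since $0\le\xi\le1$, the arguments of $p$ and $q$ lie in $[-\arg z,0]$ in the upper half-plane, so both are Stieltjes functions. Comparison of (2.12) with (2.3) shows that $\rho=xpq$.

By (2.2), $B(-z)$ and $-B(z)$ both have jump $\rho\,d\mu$. By the factorization their jumps are $yq\,d\sigma_p$ and $yp\,d\sigma_q$, where $\sigma_p$ and $\sigma_q$ are the measures of $p$ and $q$. Hence $d\sigma_p=p\,d\mu$ and $d\sigma_q=q\,d\mu$, so that $p,q\in\mathcal C$.

Comparison of (2.9) with (2.2) now gives $W(p,q)=1$ and $a(p)a(q)=b(p)b(q)=0$. By (2.11) the ratio $p/q$ is increasing. So $a(q)>0$ would imply $a(p)>0$, and $b(p)>0$ would imply $b(q)>0$. Thus $a(q)=b(p)=0$. ∎

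## III. Proofs of the Theorems

When the series converge we write $G=\sum T_n$ and $\Gamma=\sum(-1)^{n-1}T_n$. Then (2.1) reads
$$e^{2u}R_\pm=x\,(G\pm\Gamma)(x,x).\tag{3.1}$$

**Proof of Theorem 1.** Suppose there is a solution, with admissible pair $(p,q)$. By (2.11) the function $x^2/h$ is increasing, so $\hat G(x,y)\ge0$ by (2.7). Iterating the first identity of Lemma 1 gives
$$\sum_{n\ge1}T_n(x,y)\le\hat G(x,y).\tag{3.2}$$
Thus both series (1.3) converge everywhere. Also $Tp\le p$, so Schur's test gives $\lambda\|K\|=\|T\|\le1$.

Conversely, suppose $R_+$ is finite at one point. Since $k_x\le\max(1,x'/x)\,k_{x'}$ on the positive axis, $\sum_{n\,\rm odd}T_n(x,y)$ converges for all $x,y>0$.

For the moment replace $\mu$ by its restriction $\mu_m$ to $[1/m,m]$. If $v$ is bounded on this interval, then $|v|$ and $T|v|$ are at most a constant times $k_1$ there. Hence $\sum_nT^n|v|$ converges at every $x>0$. In particular
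$$p=\sum_{n\ge0}T^n1,\qquad q_0=\sum_{n\ge0}T^n(1/x)$$
belong to $\mathcal C$, and $b(p)=a(q_0)=0$. Letting $z\to0$ in (2.9) gives $W(p,q_0)=p(0)\ge1$. So $(p,q_0/p(0))$ is admissible and gives a solution $\rho_m$ for the measure $\mu_m$.

When the identities of Lemma 1 are iterated, the remainders tend to zero by the convergence just noted. Thus
$$\hat G=G,\qquad\hat\Gamma=\Gamma\qquad\text{for the measure }\mu_m.\tag{3.3}$$
By (2.8) and (2.11), the right sides of the two formulas (2.1), formed with $\mu_m$, equal $\rho_m$ and $\rho_mA_m$.

Now let $m\to\infty$. The functions $\rho_m$ increase to $e^{2u}R_+$, and the $\eta_m$ increase to a function $\eta$. By monotone convergence, (1.1), (1.2) and (1.4) hold in the limit. Since $R_+$ is finite, (1.1) shows that $\eta$ is finite almost everywhere, and then (1.2) shows that it is finite everywhere.

Finally suppose $\|T\|<1$. Testing $T$ on indicator functions of compact subintervals of $(0,r]$ gives $\mu((0,r])\le2r$. So $k_x\in L_2(\mu)$, and $T_n(x,x)=(T^{n-2}k_x,k_x)$ decreases geometrically. ∎

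**Proof of Theorem 2.** Let $(p,q)$ be an admissible pair for $\rho_0=e^{2u}R_+$, scaled so that $p(1)=q(1)$. By (2.11) and (1.4), $p/q$ is the function $h$ of the theorem. By (2.8) and (3.1), $\hat\Gamma(x,x)=\Gamma(x,x)$ for this pair.

By Lemma 5, any other admissible pair has the form
$$\tilde p=c_{11}p+c_{12}q,\qquad\tilde q=c_{21}p+c_{22}q,\qquad c_{11}c_{22}-c_{12}c_{21}=1.\tag{3.4}$$
Such a substitution leaves $\hat\Gamma=zw\,[p(z)q(w)-q(z)p(w)]/(z^2-w^2)$ unchanged. So (2.8) and (3.2) show that every solution satisfies $\rho\ge\rho_0$.

It follows that the increasing function $h$ has range $(0,\infty)$. Indeed, suppose $c=\inf h>0$. The function $p-cq$ is positive and satisfies
$$p-cq=a(p)-cb(q)/z+T(p-cq).$$
Multiplying by $x$ and letting $x\to0$ shows that $b(q)=0$. Hence $(p-cq,q)$ is admissible, and it gives a solution smaller than $\rho_0$, which is impossible. If $c=\sup h<\infty$, the pair $(p,q-p/c)$ gives the same contradiction.

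Positivity of $\tilde p$ and $\tilde q$ therefore forces all $c_{ij}\ge0$ in (3.4), and then $c_{11}c_{22}\ge1$. With $\alpha=c_{21}/c_{22}$ and $\beta=c_{12}/c_{11}$, the solution $x\tilde p\tilde q$ takes the form (1.5). Conversely, a pair (3.4) with nonnegative coefficients is admissible exactly when
$$\alpha\,a(p)=\beta\,b(q)=0.$$
The parameters are determined by the solution because $1$, $h$ and $1/h$ are linearly independent.

It remains to decide when $a(p)$ and $b(q)$ are positive. We claim that $a(p)>0$ if and only if $\int_1^\infty d\mu/y=2\lambda\int_0^\infty e^{-2u}d\theta$ is finite. If $a(p)>0$, finiteness follows from $p\ge a(p)$ and $Tp<\infty$.

Suppose the integral is finite, and choose $r$ with $\int_r^\infty d\mu/y\le\frac12$. Let $v\in\mathcal C$ have $a(v)=0$. The monotonicity of $v$ and $yv$ gives $\frac{xy}{x+y}v(y)\le xv(x)$ for all $x,y>0$. Therefore
$$xv(x)\le b(v)+\int_0^rv\,d\mu+\tfrac12\,xv(x),$$
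so $v=O(1/x)$. If $a(p)$ were zero, this would apply to both $p$ and $q$ and give $\rho_0=O(1/x)$. But $\rho_0\ge1$ by (2.3). This proves the claim.

The reflection $u(\theta)\mapsto u(-\theta)$, $v(x)\mapsto x^{-1}v(1/x)$ interchanges $a$ with $b$ and the roles of $p$ and $q$. So $b(q)>0$ if and only if $\int_{-\infty}^0e^{-2u}<\infty$. ∎

**Proof of Theorem 3(a).** Now $\mu$ has a bounded density, so $T$ is bounded and nonnegative. The norms in $L_2(\mu)$ satisfy
$$\|k_z\|^2\le C/|z|\quad(|\arg z|\le3\pi/4),\qquad\|k_z\|^2\le C/|\Im z|.\tag{3.5}$$
Let $\langle\cdot,\cdot\rangle$ be the bilinear pairing on $L_2(\mu)$. The kernels of $T(I-T)^{-1}$ and $T(I+T)^{-1}$ are
$$G(z,w)=\frac1{z+w}+\langle(I-T)^{-1}k_w,k_z\rangle,\qquad\Gamma(z,w)=\frac1{z+w}-\langle(I+T)^{-1}k_w,k_z\rangle.$$
They are symmetric, agree with the series when $\|T\|<1$, and satisfy (3.1). The function $M=zG+w\Gamma$ is analytic in $D\times D$. By (3.5), $\rho(z)=M(z,z)$ is bounded in $|\arg z|\le3\pi/4$.

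*Factorization.* With $B$ formed from this $\rho$, we claim that
$$M(z,w)M(z',w')=M(z,w')M(z',w),\qquad M(z,-z)=B(z).\tag{3.6}$$
Replace $\mu$ by $t\mu$. All terms in (3.6) are analytic in $t$ on the set where $I\pm tT$ are invertible, since the bound on $\rho$ is locally uniform there. This open set contains $0$, $1$ and all nonreal numbers, so it is connected. It therefore suffices to take $0<t<1/\|T\|$. For the measures $t\mu_m$ the identities follow from (3.3), (2.8) and (2.11). They persist as $m\to\infty$ by dominated convergence in the series and in (2.2).

By the second identity $M\not\equiv0$. By the first, $M(z,w)=f(z)g(w)$ with $f,g$ analytic in $D$ and real on the positive axis. Thus
$$\rho=fg,\qquad B(z)=f(z)g(-z).$$
The symmetry of $G$ and $\Gamma$ gives $wG+z\Gamma=f(w)g(z)$ as well. Solving the two equations shows that $G$ and $\Gamma$ are the kernels (2.6).

*The zeros.* Let $L:L_2(0,\infty)\to L_2(\mu)$ be the Laplace transform, $H=L^*L$ and $e_z(t)=e^{-tz}$. Then $T=LL^*$ and $Le_z=k_z$. Hence, in the right half-plane,
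$$G(z,\bar w)=((I-H)^{-1}e_z,e_w),\qquad\Gamma(z,\bar w)=((I+H)^{-1}e_z,e_w).\tag{3.7}$$
In particular $\Gamma(z,\bar z)>0$.

A nonreal zero $z$ of $f$ or $g$ with $\Re z>0$ would make $\Gamma(z,\bar z)$ vanish, so there is none. At a positive zero of $\rho$, (2.8) gives $fg'-f'g>0$. So exactly one of $f,g$ vanishes there, and the zero is simple. By (2.7), $\Im h>0$ in the open first quadrant, and $h'>0$ on the positive axis away from the poles. Consequently the zeros of $f$ and $g$ alternate.

*The equations.* On the imaginary axis $|\rho|=|B|=\sqrt{1+\eta^2}$. By the canonical factorization of bounded analytic functions [12], $\rho$ is, up to sign, the product of three functions in the right half-plane. The first is the outer function with this modulus. The second is the Blaschke product over the zeros $x_j=e^{\theta_j}$. The third is a singular factor, which has the form $e^{-cz-c'/z}$ because $\rho$ is analytic and nonzero on the imaginary axis away from $0$.

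If $c$ or $c'$ were positive, one of the functions $\rho(\zeta^{\pm3/2})$ would be bounded in $\Re\zeta>0$ and would decay faster than every exponential on the positive axis. By the Phragmén–Lindelöf principle it would vanish identically. So $c=c'=0$, and we have (1.6), with $\eta$ given by (1.7).

Since $\rho(x_j)=0$, the integral (2.2) converges absolutely at $z=x_j$. By dominated convergence the resulting value $B(x_j)$ is the limit of $B(x_j+is)$ as $s\to0$. The quantity in (1.8) is $B(x_j)-1$. By (3.5), $f$ and $g$ are $O(|s|^{-1/2})$ at $-x_j-is$. So if $f(x_j)=0$, then $B(z)=f(z)g(-z)$ gives $B(x_j)=0$. If $g(x_j)=0$, then $2-B(z)=f(-z)g(z)$ gives $B(x_j)=2$. This proves (1.8).

By (3.1) and (2.8),
$$R_+-R_-=R_+\,\frac d{d\theta}\log|h|.$$
In the first quadrant $0<\arg h<\pi$. On the positive axis the boundary value of $\arg h$ is $0$ where $\rho>0$ and $\pi$ where $\rho<0$. On the imaginary axis it is $\pi/2-\arctan\eta$, because $h(is)=is\,\overline{B(is)}/|f(is)|^2$. Apply Lemma 2(ii) to $\log h$ if $\rho(\theta)>0$, and to $\log h-i\pi$ if $\rho(\theta)<0$. The result is (1.9).

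*The number of sources.* The operators $H$ and $T$ are unitarily equivalent off their null spaces. So $N$ is the maximal dimension of a subspace on which $(I-H)^{-1}$ is negative definite.

Let $n\le\infty$ be the number of positive zeros of $g$. At these zeros $G(x_i,x_j)=0$ for $i\ne j$, and $G(x_j,x_j)=-\Gamma(x_j,x_j)<0$. By (3.7), $n\le N$. If $n=\infty$ we are done, so suppose $n<\infty$. Then $\rho$ has finitely many zeros, by alternation.

We show that $\rho>0$ for large $x$. Otherwise $h$ is eventually negative and increasing, hence bounded. Since $|\rho|$ is eventually bounded away from zero by (1.6), we get $f^2=x\rho/h\ge cx$ with $c>0$. But $\sqrt x\,e_x\to0$ weakly as $x\to\infty$, so (3.7) gives $M(x,w)=o(\sqrt x)$ for fixed $w>0$. Thus $f=o(\sqrt x)$, a contradiction. By reflection $\rho>0$ for small $x$ too. The number of zeros of $\rho$ is therefore even, and by alternation it is $2n$.

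As a function of $\zeta=z^2$, $-1/h$ is a Pick function with $n$ poles $\zeta_j$ on the positive axis. Removing the corresponding atoms from its measure gives
$$1/h=S(\zeta)+\sum_{j=1}^n\frac{c_j}{\zeta-\zeta_j},$$
where $-S$ is a Pick function analytic on the positive axis. There $S$ is nonincreasing, and its limit at $\infty$ is nonnegative since $h$ is eventually positive. So $S$ is a Stieltjes function, and
$$\frac{\zeta S(\zeta)-\zeta'S(\zeta')}{\zeta-\zeta'}=a(S)+\int\frac{y\,d\sigma_S(y)}{(y+\zeta)(y+\zeta')}$$
is a positive semidefinite kernel. By (2.7), $G(x,y)$ is the sum of a positive semidefinite kernel and one of rank at most $n$. The $e_x$ span a dense subspace of $L_2(0,\infty)$, so $N\le n$. ∎

**Proof of Theorem 3(b).** Form $B$ from the given $\rho$. By (1.8) the sources $x_j=e^{\theta_j}$ fall into two sets: $X_f$, where $B(x_j)=0$, and $X_g$, where $B(x_j)=2$. Let $d=\#X_f-\#X_g$, which has the same parity as the number of sources. With $F_1,F_2$ from Lemma 4, define for $\Re z\ge0$, $z\neq0$,
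$$\omega(z)=\frac{\prod_{X_f}(z-x_j)}{\prod_{X_g}(z+x_j)},\qquad f(z)=F_1(z)\,\omega(z),\qquad g(z)=\frac{F_2(z)}{\omega(-z)}.$$
Then $f(z)g(-z)=B(z)$ on the imaginary axis. By (1.6), $fg=\nu\rho$ on the positive axis, where $\nu=\pm1$. The formulas
$$f(z)=\frac{B(z)}{g(-z)},\qquad g(z)=\frac{B(-z)}{f(-z)}\qquad(\Re z\le0,\ z\notin\mathbf R)\tag{3.8}$$
continue $f$ and $g$ analytically to $D$, and (2.5) holds.

We claim that $g$ has jump $\nu g\,d\mu$ and $f$ has jump $-\nu f\,d\mu$. Away from the sources this follows from (3.8), since $B(-z)$ and $-B(z)$ have jump $\rho\,d\mu$. Near a source we use
$$\frac{B(-z)-B(x_j)}{z+x_j}=-\int\Big(\frac1{(y-x_j)(y+z)}+\frac1{(y+x_j)(y-z)}\Big)\rho(y)\,d\mu(y),$$
which has jump $\rho\,d\mu/(x_j-y)$. The numerator on the left is $B(-z)$ if $x_j\in X_f$, and it is $-B(z)$ if $x_j\in X_g$. Multiplying by $(z+x_j)/f(-z)$ or by $(z+x_j)/g(-z)$ respectively, each of which is analytic near $-x_j$, proves the claim.

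Next,
$$|B(re^{i\varphi})|\le1+C\int_0^\infty\frac{dt}{|t^2-e^{2i\varphi}|},$$
and the right side is integrable in $\varphi$. By Lemma 4 and (3.8), the means of $|f|$ and $|g|$ over $|z|=r$ are therefore $O(r^{-\delta})$ as $r\to0$. As $r\to\infty$ they are $O(r^{\delta+d})$ and $O(r^{\delta-d})$ respectively. The same bounds hold pointwise on the positive axis.

Suppose $d\ge1$. Then $g\in L_2(\mu)$, and Lemma 3 gives $g=\nu Tg$. Since $T\ge0$, we have $\nu=1$, and $1$ is an eigenvalue of $T$. If $d\ge2$, the same reasoning applies to $zg$ and gives $zg=-T(zg)$, which is impossible. For $d\le-1$ we argue in the same way with $f$. Thus $|d|\le1$, and the assertion about an odd number of sources is proved.

If the number of sources is even, then $d=0$. Interchange $f$ and $g$ if $\nu=-1$. Lemma 3, applied to the difference quotients of $f$ and $g$, gives (2.4). So $(f,g)$ is a Wronskian pair. By Lemma 4,
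$$|f(z)g(w)|\le C\max(|z/w|,|w/z|)^\delta$$
in the right half-plane. It follows that
$$|\hat G(x,y)|+|\hat\Gamma(x,y)|\le\frac C{x+y}\max\Big(\frac xy,\frac yx\Big)^\delta,$$
where near the diagonal we use the maximum principle in the disc $|z-y|\le y/2$.

Since $\delta<\frac12$, these kernels lie in $L_2(\mu)$ in each variable. By Schur's test with the function $y^{-1/2}$, they define bounded operators. Lemma 1 now gives $(I-T)(I+\hat G)=I$. Being selfadjoint and onto, $I-T$ is invertible. Lemma 1 then shows that $\hat G=G$ and $\hat\Gamma=\Gamma$. By (2.8) and (3.1), $\nu\rho=fg=e^{2u}R_+$. ∎

## IV. Appendix

**Proof of Lemma 2.** (i) In the variable $\theta$, $\Im\ell$ is bounded in $|\Im\theta|<\pi$. So $d\ell/d\theta$ is bounded in $|\Im\theta|\le\pi/2$, and $\Re\ell$ grows at most linearly there. The same is true of the Poisson integral of its boundary values. Their difference is harmonic and vanishes on the edges, so it is zero by the Phragmén–Lindelöf principle.

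(ii) The map $\zeta=e^{2\theta}$ takes the strip onto the upper half-plane, where $\Im\ell$ is the Poisson integral of its boundary values. Differentiating at a real point near which these vanish gives
$$\frac{d\ell}{d\zeta}=\frac1\pi\int_{-\infty}^\infty\frac{\Im\ell(t)}{(t-\zeta)^2}\,dt.$$
Substitute $t=e^{2\theta'}$ on the positive axis and $t=-e^{2\theta'}$ on the negative axis. ∎

**Proof of Lemma 3.** At $z=re^{i\varphi}$ the integral is bounded by
$$Cr^{-1/2}\int_0^\infty\frac{t^{-1/2}\,dt}{|t+e^{i\varphi}|}.$$
The last integral has only logarithmic singularities as a function of $\varphi$. So the difference between $\chi$ and the asserted expression is analytic in $\mathbf C\setminus\{0\}$, and its circular means are $O(r^{-1/2})$ both at $0$ and at $\infty$. Its $n$th Laurent coefficient is then $O(r^{-n-1/2})$ at both ends, and therefore vanishes. ∎

**Proof of Lemma 4.** By (1.7), $\eta$ and its first two $\theta$-derivatives are bounded. The same is then true of $\log|B|=\frac12\log(1+\eta^2)$ and $\arg B=\pm\arctan\eta$ on the edges of the strip $|\Im\theta|\le\pi/2$.

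Let $U$ be the bounded harmonic extension of either function. By translation invariance its first two horizontal derivatives are bounded. By harmonicity its second vertical derivative is bounded, and hence so is the first.

Thus there are analytic functions $\ell_1,\ell_2$ in the strip, with bounded derivatives, such that $\Re\ell_1=\log|B|$ and $\Im\ell_2=\arg B$ on the edges, and $0\le\Re\ell_1\le C$. By symmetry both may be taken real on the real line. Choose $\delta\in(0,\frac12)$ with $|\arctan\eta|\le\pi\delta$. Lemma 2(ii) gives $|d\ell_2/d\theta|\le2\delta$ on the real line. The functions
$$F_1=e^{(\ell_1+\ell_2)/2},\qquad F_2=e^{(\ell_1-\ell_2)/2}$$
have all the stated properties. ∎

**The case $\lambda\|K\|=1$.** Here both outcomes in Theorem 1 occur.

If $K$ is compact, then $T$ has a real unit eigenfunction $v$ with eigenvalue $1$. So $T_n(x,x)\ge(k_x,v)^2=v(x)^2$ for $n\ge2$. The series diverge and there is no solution.

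On the other hand, take $2u=e^\theta$. Then $\|K\|=2\pi$, because $e^{-2u}\le1$ and $e^{-2u}\to1$ at $-\infty$. For $\lambda=1/2\pi$ and $v=x^{-1/2}$ we have
$$v(x)-Tv(x)=\frac1\pi\int_0^\infty\frac{(1-e^{-y})\,y^{-1/2}}{x+y}\,dy\ge\frac c{1+x}$$
with $c>0$. Iteration gives $c\sum_nT_n(x,1)\le v(x)$, so the system is solvable.
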